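\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Optimal function discovery for the VC-Hirota equation]{Unique and minimax-optimal data-driven function discovery for the variable coefficients Hirota equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The recovery of the coefficients of the variable coefficients Hirota (VC-Hirota) equation from one solution is studied. Zhou, Pu and Chen learned one linear coefficient numerically with a physics-informed neural network (PINN). We allow five independent unknown functions, without integrability, and prove the following: (i) in a dispersive fiber, every nonzero smooth pulse of finite variance, observed in any window, determines all five functions; (ii) for a nondegenerate window, coefficients of smoothness $\beta$ are recovered from $n$ noisy samples at the rate $n^{-\beta/(2\beta+3)}$, and an explicit algorithm attains the exact minimax constant without initial or boundary data; (iii) the constant parameter is recovered at the rate $n^{-1/2}$; (iv) minimizers of a norm-constrained PINN with a sub-network also attain the rate in (ii). For multi-solitons and high-order solitons every window is nondegenerate.
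\end{abstract}

\maketitle

\section{Introduction}

Ultrashort optical solitons are shaped by third-order dispersion and by a derivative correction to the Kerr effect. Hirota's equation is the standard integrable model that contains both. In a real fiber these effects vary with the propagation distance $z$, which leads to the variable coefficients Hirota (VC-Hirota) equation
\begin{equation}\label{vch}
iq_z+\alpha_1q_{tt}-\frac{i}{3\delta}\alpha_1q_{ttt}+\delta\alpha_2|q|^2q-i\alpha_2|q|^2q_t-i\alpha_3q=0,\qquad
\alpha_3=\frac{\alpha_1'\alpha_2-\alpha_1\alpha_2'}{2\alpha_1\alpha_2},
\end{equation}
with $\alpha_k=\alpha_k(z)$. A measured fiber need not satisfy the integrability constraints in \eqref{vch}. We therefore work with
\begin{equation}\label{five}
q_z=ia_1(z)q_{tt}+a_2(z)q_{ttt}+ia_3(z)|q|^2q+a_4(z)|q|^2q_t+a_5(z)q,
\end{equation}
where the five real functions are independent and may change sign. Eq.~\eqref{vch} is the case $a=(\alpha_1,\alpha_1/(3\delta),\delta\alpha_2,\alpha_2,\alpha_3)$.

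Physics-informed neural networks (PINN) \cite{RPK} are widely used to learn such coefficients. Zhou, Pu and Chen \cite{ZPC} applied them to \eqref{vch}. They learned solitons and the parameter $\delta$. With a sub-network, they also learned the linear function $\Gamma=\alpha_1=\alpha_2$ when $\delta$ and one value of $\Gamma$ are given, and they left nonlinear functions open. Miao and Chen \cite{MC} treated several nonlinear coefficients of other equations, supplying end values of the coefficients to counter non-uniqueness. Lin and Chen \cite{LC} and Zhou and Chen \cite{ZC} developed gradient-enhanced versions. In all these works the evidence for recovery is numerical.

On the theoretical side, Scholl et al.\ \cite{SBBK} relate identifiability from one solution to the linear independence of the terms of the equation. He, Zhao and Zhong \cite{HZZ} prove local identification under a nondegeneracy condition, which they verify for linear equations with rich enough data. Kumar, Nakamura and Vashisth \cite{KNV} reconstruct time-dependent coefficients of a semilinear Schr\"odinger equation from the Dirichlet-to-Neumann map, that is, from infinitely many solutions. Messenger and Bortz \cite{MB} prove consistency of weak-form equation learning, and Atchad\'e and Mukherjee \cite{AM} obtain the rate $n^{-1/2}$ for finitely many parameters by debiasing a PINN. Convergence rates for time-varying coefficients of ordinary differential equations are given in \cite{CW,XMW}.

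To our knowledge, it has not been shown that one pulse determines the coefficients of \eqref{vch} or \eqref{five}, and the best possible accuracy under noise has not been found. This paper settles both questions. Theorem~\ref{T1} derives the required linear independence from the dynamics. Theorem~\ref{T2} gives the asymptotic minimax risk together with its constant. Its lower bound holds for every method, including the networks above, so in this worst-case sense our algorithm cannot be improved even by a constant factor.

Several tools are classical. The filter is Pinsker's \cite{P}. Its use for derivatives and for inhomogeneous noise follows \cite{Ef,GN,GP}, and the lower bound uses the van Trees inequality \cite{GL}. Weak forms and debiasing appear in \cite{MB,AM}. The unique continuation lemma is of Saut--Scheurer type \cite{SS}.

The paper is arranged as follows. Section 2 describes the model and the algorithm. Section 3 proves the estimates needed for the forward problem. Section 4 treats identifiability, function discovery, parameter discovery and the PINN with a sub-network. Section 5 contains conclusions and discussions.

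\section{The debiased physics-informed method for the VC-Hirota equation}

Let $I=(L_0,L_1)$ be a bounded window, $J=[T_0,T_1]$ and $\Omega=I\times J$. Put $\langle f,g\rangle=\re\int_If\bar g\,dt$. Unlabelled norms are $L^2$ norms. We write the equation as
\begin{equation}\label{gen}
q_z=a(z)\cdot F[q],\qquad a:J\to\R^d,
\end{equation}
where $F_1,\dots,F_d$ are fixed, linearly independent real combinations of
\[
iq_{tt},\qquad q_{ttt},\qquad i|q|^2q,\qquad |q|^2q_t,\qquad q .
\]
These five terms themselves give \eqref{five}. The function discovery problem of \cite{ZPC} is the case $d=1$, $a=\Gamma$, $F=iq_{tt}+\frac1{30}q_{ttt}+10i|q|^2q+|q|^2q_t$. Define
\begin{equation}
G_q(z)=\big(\langle F_k[q],F_l[q]\rangle\big)_{k,l\le d},\qquad V(q)=\int_J\tr G_q(z)^{-1}\,dz .
\end{equation}
If the $5\times5$ matrix of \eqref{five} is positive definite, then so is $G_q$ for every choice of $F$.

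The training data are
\begin{equation}
Y_j=q(X_j)+\sigma\xi_j,\qquad j=1,\dots,n .
\end{equation}
Here $\sigma>0$, the points $X_j=(t_j,z_j)$ are uniform in $\Omega$, the real and imaginary parts of $\xi_j$ are standard normal, and all these variables are independent. Fix an integer $\beta\ge1$ and set
\[
m=14\beta+17,\qquad h=n^{-1/(2\beta+3)},\qquad \varepsilon^2=\sigma^2|\Omega|/n .
\]
Let $\cC$ be the class of pairs $(a,q)$ that satisfy \eqref{gen} in $\Omega$ and
\begin{equation}\label{class}
\|a\|_{H^\beta(J)}\le M,\qquad \|q\|_{L^\infty(J;H^m(I))}\le M,\qquad G_q\ge M^{-1}\ \text{on }J .
\end{equation}
No initial or boundary condition is imposed. For $a^0\in H^\beta(J)$ and $Q>0$, let $\cC(a^0,Q)$ be the part of $\cC$ where $\|(a-a^0)^{(\beta)}\|\le Q$. Note that $\cC=\cC(0,M)$. Define the cut-off frequency $W=W(q)$ by
\begin{equation}\label{W}
\varepsilon^2V(q)\,W^{2\beta+3}=\frac{\pi(\beta+3)(2\beta+3)}{\beta}\,Q^2 .
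\end{equation}
Uniformly on $\cC$ we have $V\asymp1$ and $W\asymp h^{-1}$.

We use a smoothing operator that works up to the ends of an interval. Take $\kappa\in C_c^\infty(0,1)$ with integral one and vanishing moments of orders $1,\dots,m$. Take a smooth $\vartheta$ equal to $1$ near the left end and to $0$ near the right end. For small $\rho$, let $S_\rho$ have the kernel
\[
s_\rho(x,y)=\frac{\vartheta(x)}\rho\,\kappa\Big(\frac{y-x}\rho\Big)+\frac{1-\vartheta(x)}\rho\,\kappa\Big(\frac{x-y}\rho\Big).
\]
The function $s_\rho(x,\cdot)$ vanishes at both ends. Taylor's formula, integration by parts and scaling give, for $0\le j\le l\le m$ and also for Hilbert-valued $f$,
\begin{equation}\label{S}
\|S_\rho f-f\|_{H^j}\le C\rho^{l-j}\|f\|_{H^l},\qquad \|S_\rho f'\|\le \frac C\rho\|f\|,\qquad
\|s_\rho(\cdot,y)\|_{H^j}+\|s_\rho(x,\cdot)\|_{H^j}\le C\rho^{-j-\frac12}.
\end{equation}
Finally, let $\chi$ be a cut-off supported in the interior of $J$, with $0\le\chi\le1$, $|\chi^{(j)}|\le C_j(\log n)^j$, and $\chi=1$ at distance at least $1/\log n$ from the ends. Put $h_1=(n\log n)^{-1/(2\beta+3)}$.

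The algorithm is given in Tab.~\ref{alg}. It needs no iteration, and it uses neither $a^0$ nor any value of $a$.

\begin{table}[htbp]
\caption{The debiased algorithm for the VC-Hirota equation.}\label{alg}
\begin{tabular}{p{16cm}}
\toprule
\textbf{Step one}: With $n_1=\lceil n/\log n\rceil$, form the data-driven solution
\[
p(t,z)=\frac{|\Omega|}{n_1}\sum_{j\le n_1}Y_j\,s_{h^{1/14}}(t,t_j)\,s_h(z,z_j).
\]
If $G_p\ge(2M)^{-1}$ fails somewhere on $J$, return $\hat a=0$.\\[3pt]
\textbf{Step two}: Form the test functions $\psi=G_p^{-1}F[p]$, so that $\big(\langle F_k[p],\psi_l\rangle\big)$ is the identity matrix.\\[3pt]
\textbf{Step three}: For real $g\in H^1_0(J)$, define the debiased weak form
\[
\Lambda(g)=\int_Jg\langle p_z,\psi\rangle\,dz-\frac{|\Omega|}{n-n_1}\sum_{j>n_1}\re\Big[(Y_j-p(X_j))\,\overline{\partial_z(g\psi)(X_j)}\Big]\in\R^d .
\]
\textbf{Step four}: With $W=W(p)$, let $K$ be the convolution kernel on $\R$ whose Fourier multiplier is $1$ for $|\omega|\le\sqrt W$ and $(1-|\omega/W|^\beta)_+$ otherwise. Put
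\[
\hat a(z)=\Lambda\big(K(z-\cdot)\chi\big)+(1-\chi(z))\,\Lambda\big(s_{h_1}(z,\cdot)\big).
\]
\textbf{Step five}: Project $\hat a(z)$ onto a fixed ball of $\R^d$ containing all values allowed by \eqref{class}.\\
\bottomrule
\end{tabular}
\end{table}

\section{Forward problems of the VC-Hirota equation}

\subsection{Propagation of pulses}

By a \emph{pulse} we mean a solution $q\in C(J;H^6(\R))$ of \eqref{five}, with continuous $a$, such that $q(\cdot,T_0)\ne0$ and $tq(\cdot,T_0)\in L^2(\R)$. All energy estimates below rest on two facts. The operators $i\partial_t^2$ and $\partial_t^3$ are skew-adjoint on $\R$, and for real $c$,
\begin{equation}\label{en}
\re\int_\R c\,v_t\bar v\,dt=-\frac12\int_\R c_t|v|^2\,dt .
\end{equation}

\begin{lemma}\label{L1}
A pulse satisfies $q(\cdot,z)\neq0$ and $tq(\cdot,z)\in L^2(\R)$ for every $z\in J$.
\end{lemma}

\begin{proof}
The first claim follows from $\frac d{dz}\|q\|^2=2a_5\|q\|^2$. Next let $v=t(1+\eta^2t^2)^{-1/2}q$ with $0<\eta\le1$. The first three derivatives of the weight are bounded uniformly in $\eta$. Hence
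\[
v_z=(ia_1\partial_t^2+a_2\partial_t^3+ia_3|q|^2+a_4|q|^2\partial_t+a_5)v+f,\qquad\|f\|\le C .
\]
By \eqref{en} and Gronwall's inequality, $\|v\|\le C$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{L2}
Let $w,w_z,w_t,w_{tt},w_{ttt}$ be continuous in an open rectangle $(t_-,t_+)\times J'$, with
\[
|w_z-ia_1w_{tt}-a_2w_{ttt}|\le C(|w|+|w_t|).
\]
Suppose that on $J'$ either $a_2$ has no zero, or $a_2\equiv0$ and $a_1$ has no zero. If $w=0$ on a nonempty strip $(t',t'')\times J'$ of the rectangle, then $w\equiv0$.
\end{lemma}

\begin{proof}
Take $\int a_2\,dz$ or $\int a_1\,dz$ as the new variable $z$. On compact subsets we then have $|w_z-c\,\partial_t^kw|\le C\sum_{j<k}|\partial_t^jw|$, where $k\in\{2,3\}$ and $c$ is a constant with $|c|=1$. Translate so that $t_->1$.

For $\lambda\ge1$ let $D=\partial_t-\lambda t$ and $A=D^*=-\partial_t-\lambda t$. Since $AD-DA=2\lambda$, test functions $v$ satisfy Tr\`eves' identity
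\[
\|D^lv\|^2=\sum_{j=0}^l\binom lj^2j!\,(2\lambda)^j\|A^{l-j}v\|^2 .
\]
Let $T=\partial_z-cD^k$. As $\partial_z$ commutes with $D$ and $A$,
\[
\|Tv\|^2\ge\|Tv\|^2-\|T^*v\|^2=\|D^kv\|^2-\|A^kv\|^2\ge\sum_{j<k}\lambda^{k-j}\|A^jv\|^2\ge C^{-1}\sum_{j<k}\lambda^{k-j}\|D^jv\|^2 .
\]
Because $D+A=-2\lambda t$ and $k\ge2$, it follows that $\lambda^3\|v\|^2\le C\|Tv\|^2$ when $v$ is supported in $t>1$.

Fix a point $(t_*,z_*)$ with $t_*\le t'$. Put $\varphi=t^2/2-N(z-z_*)^2$ and $v=e^{\lambda\varphi}u$. Then $e^{\lambda\varphi}\partial_t^ju=D^jv$ and $e^{\lambda\varphi}(\partial_z-c\partial_t^k)u=Tv-\lambda\varphi_zv$. For large $\lambda$ the last term is absorbed, and
\begin{equation}\label{carl}
\sum_{j<k}\|e^{\lambda\varphi}\partial_t^ju\|^2\le C\lambda^{-1}\|e^{\lambda\varphi}(\partial_z-c\partial_t^k)u\|^2 .
\end{equation}
By mollification this applies to $u=\zeta w$, where $\zeta$ is a cut-off supported in $(t_-,t'')\times J'$ and equal to $1$ on $[t_*-\eta,t'+\eta]\times[z_*-\eta,z_*+\eta]$. Derivatives of $\zeta$ meet the support of $w$ only where $t\le t_*-\eta$ or $|z-z_*|\ge\eta$. For large $N$ we have $\varphi\le\varphi(t_*,z_*)-\eta'$ there, with $\eta'>0$.

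After absorbing the lower-order terms, \eqref{carl} gives $\|e^{\lambda\varphi}u\|\le Ce^{\lambda(\varphi(t_*,z_*)-\eta')}$. Letting $\lambda\to\infty$ shows that $w=0$ near $(t_*,z_*)$. The reflection $t\to-t$ handles $t_*\ge t''$.
\end{proof}

\subsection{Dependence on the coefficients}

The next lemma shows that a change of $a$ acts on the solution mainly through its primitive.

\begin{lemma}\label{L3}
Let $q^0\in C(J;H^m(\R))$ solve \eqref{gen} with a continuous coefficient $a^0$. For continuous $a$ uniformly close to $a^0$, the solution $q^a$ with the same initial value exists on $J$ and is uniformly bounded in $H^m(\R)$. For two such coefficients $a,b$ and $H(z)=\int_{T_0}^z(b-a)$,
\begin{align}
\sup_z\|q^b-q^a\|_{H^3}&\le C\|b-a\|_{L^1},\label{lip}\\
\sup_z\|q^b-q^a-H\cdot F[q^a]\|&\le C\|H\|_{L^1}+C\|b-a\|_{L^1}^2 .\label{exp}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{en} and the Moser inequalities, $\frac d{dz}\|q\|_{H^m}\le C(1+\|q\|_{W^{1,\infty}}^2)\|q\|_{H^m}$. The dispersive terms commute with mollifiers and do not contribute. Hence the usual construction for symmetric hyperbolic systems \cite{Ma} gives a unique local solution, which persists while its $W^{1,\infty}$ norm is bounded.

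Put $u=q^a$ and $w=q^b-u$. Then
\[
w_z=b\cdot(F[u+w]-F[u])+(b-a)\cdot F[u],\qquad
|q^b|^2q^b_t-|u|^2u_t=|q^b|^2w_t+(|q^b|^2-|u|^2)u_t .
\]
So $\frac d{dz}\|w\|_{H^3}\le C\|w\|_{H^3}+C|b-a|$, where $C$ depends on $\|q^b\|_{H^3}$ and $\|u\|_{H^6}$. With $a=a^0$, a continuity argument gives existence on $J$ and the $H^m$ bound. For general $a$, the same inequality then gives \eqref{lip}.

Let $\mathcal L=a\cdot F'[u]$ be the real linearization. Then $w_z=\mathcal Lw+(b-a)\cdot F[u]+f$ with $\|f\|\le C\|w\|_{H^3}(\|w\|_{H^3}+|b-a|)$. The function $v=w-H\cdot F[u]$ vanishes at $T_0$ and solves
\[
v_z=\mathcal Lv+H\cdot\big(\mathcal LF[u]-\partial_zF[u]\big)+f .
\]
The bracket is bounded in $L^2$, since $u$ is bounded in $H^6$. Also $\re\int\bar v\mathcal Lv\le C\|v\|^2$ by \eqref{en}. Gronwall's inequality and \eqref{lip} give \eqref{exp}.
\end{proof}

\subsection{Data-driven solution}

Let $\|\cdot\|_{(j)}$ denote the norm of $H^j(J;H^6(I))$.

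\begin{lemma}\label{L4}
For every $N$, uniformly on $\cC$, with probability $1-O(n^{-N})$,
\begin{equation}\label{good}
\|p-q\|_{(0)}\le h^{\beta+1/2},\qquad\|p-q\|_{(1)}\le h^{\beta-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{gen} repeatedly bounds $\partial_z^jq$ in $L^\infty(J;H^{m-3j})$ for $j\le\beta$, and $\partial_z^{\beta+1}q$ in $L^2(J;H^{m-3\beta-3})$. In particular,
\begin{equation}\label{reg}
\|q\|_{H^1(J;H^{m-3})}+\|q\|_{H^{\beta+1}(J;H^{11\beta+14})}\le C .
\end{equation}
The mean of $p$ is $q$ smoothed in both variables. So \eqref{S} gives, for $j=0,1$,
\[
\|\E p-q\|_{(j)}\le Ch^{\beta+1-j}+Ch^{(m-9)/14}\le Ch^{\beta+4/7-j}.
\]
The Marcinkiewicz--Zygmund inequality in Hilbert space and \eqref{S} give, for every $r\ge2$,
\[
\big(\E\|p-\E p\|_{(j)}^r\big)^{1/r}\le C_r\,n_1^{-1/2}h^{-13/28}h^{-j-1/2}\le C_r\sqrt{\log n}\;h^{\beta+15/28-j}.
\]
Since $15/28>1/2$, Markov's inequality with large $r$ completes the proof.
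\end{proof}

\section{Data-driven inverse problems of the VC-Hirota equation}

\subsection{Identifiability of the coefficients}

In this subsection $F$ consists of the five terms of \eqref{five}.

\begin{theorem}\label{T1}
Let $q$ be a pulse.
\begin{enumerate}
\item[(i)] Suppose that $(a_1,a_2)$ does not vanish identically on any open interval. Then for every window $I$, $G_q(z)$ is positive definite on an open dense subset of $J$. Consequently, $a$ is the only continuous coefficient vector for which $q$ satisfies \eqref{five} in $\Omega$.
\item[(ii)] If $q$ is real analytic in $t$, then $G_q>0$ on all of $J$ for every window. For a general pulse this holds for all sufficiently large windows.
\end{enumerate}
\end{theorem}

For \eqref{vch}, this determines $\alpha_1,\alpha_2,\alpha_3$ and $\delta$ simultaneously. The multi-solitons and high-order solitons used in \cite{ZPC} are analytic and exponentially decaying in $t$, so (ii) applies to all of them. We first exclude stationary profiles.

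\begin{lemma}\label{L5}
Let $0\ne\phi\in H^6(\R)$ with $t\phi\in L^2$. If $b\in\R^5$ and $b\cdot F[\phi]=0$ on $\R$, then $b=0$.
\end{lemma}

\begin{proof}
Multiplying by $\bar\phi$, integrating and taking the real part gives $b_5=0$. Suppose that $b_1=b_2=0$. Then $ib_3\phi+b_4\phi'=0$ where $\phi\ne0$. If $b_4\neq0$, then $|\phi|$ is locally constant on that set, which is impossible for a continuous nonzero $L^2$ function. So $b_4=0$, and then $b_3=0$.

Otherwise let $U=(\phi,\phi',\phi'')$ if $b_2\ne0$, and $U=(\phi,\phi')$ if $b_2=0\ne b_1$. Then $U'=(N+|\phi|^2B)U$ with constant matrices. The eigenvalues of $N$ are $0,0,-ib_1/b_2$, respectively $0,0$. Hence $|e^{sN}|\le C(1+|s|)^2$. The function
\[
Z(t)=U(t)+\int_t^\infty e^{(t-s)N}|\phi(s)|^2BU(s)\,ds
\]
solves $Z'=NZ$ and tends to $0$ as $t\to+\infty$. As the spectrum of $N$ is imaginary, $Z=0$. Thus for $t\ge0$,
\[
\sup_{s\ge t}|U|\le C\int_t^\infty(1+s)^2|\phi|^2ds\cdot\sup_{s\ge t}|U| .
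\]
So $U=0$ for large $t$, and therefore everywhere. This contradicts $\phi\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(ii) A null vector $b$ of $G_q(z)$ gives $b\cdot F[q]=0$ on $I$, and by analyticity on $\R$. Lemmas \ref{L1} and \ref{L5} give $b=0$. For a general pulse, the same lemmas show that the matrix formed with $I=\R$ is positive definite on $J$. It is continuous, and it is the uniform limit of the matrices of growing windows.

(i) Openness follows from continuity. Suppose that $G_q$ is singular on an open interval $J'$. Since $q\in C^1(J;H^3)$, the matrix $G_q$ is $C^1$. After shrinking $J'$ its rank is constant, so there is a $C^1$ unit vector $b(z)$ with
\[
b(z)\cdot F[q]=0\quad\text{on }I\times J' .
\]
Shrink $J'$ again so that each of $a_1,a_2,b_1,\dots,b_5$ is either identically zero or free of zeros. Lemma \ref{L2} then applies on $J'$.

If $q$ vanished on $I\times J'$, Lemma \ref{L2} with $w=q$ would contradict Lemma \ref{L1}. So $q(t_0,z_*)\ne0$ at some point of $I\times J'$. This excludes $b_1=b_2=b_4=0$, for then $ib_3|q|^2+b_5=0$ at that point and $b=0$.

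Hence $b(z)\cdot F[u]=0$ is an ordinary differential equation in $t$ of order $k\in\{1,2,3\}$. It can be solved for the highest derivative, with a right side that is real analytic in the lower derivatives. When $k=1$ this requires $u\ne0$, and in that case
\begin{equation}\label{k1}
(|u|^2)_t=-2b_5/b_4 .
\end{equation}

Consider the open set of $t$ such that $b\cdot F[q]=0$ near $(t,z_*)$, and let $\Sigma$ be its component containing $t_0$. We claim that $\Sigma$ can have a finite endpoint $t_1$ only if $k=1$ and $q(t_1,z_*)=0$.

Suppose that $t_1$ is any other finite endpoint, and take $t_2\in\Sigma$ close to it. Let $u(\cdot,z)$ solve the ordinary differential equation with the Cauchy data of $q(\cdot,z)$ at $t_2$. For $z=z_*$ it equals $q$ up to $t_1$, and so extends beyond $t_1$. By continuous dependence, $u$ exists in an open rectangle containing $(t_1,z_*)$ and $(t_2,z_*)$. By uniqueness, $u=q$ near $(t_2,z_*)$.

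The function $u$ is analytic in $t$. So is $u_z$, because it solves the variational equation, which is linear with coefficients and source analytic in $t$. After shrinking the rectangle in $z$, the function $u_z-a\cdot F[u]$ vanishes for $t$ near $t_2$, and hence in the whole rectangle. Now $u$ and $q$ both solve \eqref{five}, so Lemma \ref{L2} gives $q=u$ in the rectangle. Thus $t_1\in\Sigma$, a contradiction which proves the claim.

If $k\ge2$, the claim gives $\Sigma=\R$, contrary to Lemmas \ref{L1} and \ref{L5}. If $k=1$, move from $t_0$ in a direction in which $|q(\cdot,z_*)|$ does not decrease, according to \eqref{k1}. By the claim, $\Sigma$ contains this half-line, and $|q|\ge|q(t_0,z_*)|$ on it. This contradicts $q(\cdot,z_*)\in L^2$, so density is proved.

Finally, a second coefficient vector $\tilde a$ satisfies $G_q(a-\tilde a)=0$. It therefore equals $a$ on a dense set, and by continuity on $J$.
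\end{proof}

The decay hypothesis cannot be dropped. The function $\phi=(1-it)^{-1}$ lies in every $H^l(\R)$ and satisfies $\phi'=i\phi^2$ and $\phi+\bar\phi=2|\phi|^2$. It follows that $i\phi''-2i|\phi|^2\phi+4|\phi|^2\phi'=0$. So $q=\phi$ solves \eqref{five} with $a=\gamma(z)(1,0,-2,4,0)$ for \emph{every} function $\gamma$. Dispersion is also needed in (i), since for $a=0$ a pulse supported outside the window never enters it.

\subsection{Data-driven function discovery of the VC-Hirota equation}

We return to general $F$ and define
\begin{equation}\label{R}
R_n(q)=\frac{2\beta+3}3\,Q^2W(q)^{-2\beta}
=\frac13\big((2\beta+3)Q^2\big)^{\frac3{2\beta+3}}\left(\frac{\beta\,\sigma^2|\Omega|\,V(q)}{\pi(\beta+3)\,n}\right)^{\frac{2\beta}{2\beta+3}} .
\end{equation}

\begin{theorem}\label{T2}
Let $a^0\in H^\beta(J)$ and $Q>0$.
\begin{enumerate}
\item[(i)] The algorithm of Tab.~\ref{alg} satisfies
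\[
\limsup_{n\to\infty}\ \sup_{(a,q)\in\cC(a^0,Q)}\frac{\E\|\hat a-a\|^2_{L^2(J)}}{R_n(q)}\le1 .
\]
\item[(ii)] Let $q^0\in C(J;H^m(\R))$ solve \eqref{gen} with coefficient $a^0$, let $G_{q^0}>0$ on $J$, and let $M$ be large enough. Then for every small $r>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde a}\ \sup_{\substack{(a,q^a)\in\cC(a^0,Q)\\ \|a-a^0\|_\infty\le r}}\frac{\E\|\tilde a-a\|^2_{L^2(J)}}{R_n(q^a)}\ge1 ,
\]
where the infimum is over all estimators.
\end{enumerate}
\end{theorem}

In (ii) the estimator may use $a^0$ and the initial pulse on the whole line. Thus this extra knowledge does not reduce the asymptotic risk.

\medskip
$\bullet$ \textbf{Proof of the upper bound}

Step five does not increase the error and makes it bounded. By Lemma \ref{L4} we may therefore condition on the first $n_1$ samples and assume \eqref{good}. All estimates below are uniform over the class.

We have $\sup_z\|p-q\|_{H^6}\to0$, so $G_p-G_q\to0$ uniformly and $W=W(p)=(1+o(1))W(q)$. Moreover,
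\[
\|\psi(\cdot,z)\|^2=\tr G_p(z)^{-1}\le C,\qquad\|\psi_z\|_{L^2(\Omega)}\le C .
\]
Integration by parts in $z$, Eq.~\eqref{gen} and Step two give
\begin{equation}\label{mean}
\E\Lambda(g)=\int_Jg\langle q_z,\psi\rangle\,dz=\int_Jg\,(a+e)\,dz,\qquad e=\langle a\cdot(F[q]-F[p]),\psi\rangle .
\end{equation}
By \eqref{good}, $\|e\|\le Ch^{\beta+1/2}$. Independence gives
\begin{equation}\label{var}
\E|\Lambda(g)-\E\Lambda(g)|^2\le\frac{|\Omega|(\sigma^2+\|p-q\|_\infty^2)}{n-n_1}\|\partial_z(g\psi)\|^2=(1+o(1))\,\varepsilon^2\|\partial_z(g\psi)\|^2 .
\end{equation}

The first term of $\hat a$ estimates $\chi a$, which we extend by zero to $\R$. Its mean is $K*(\chi a)+K*(\chi e)$, and $\|K*(\chi e)\|\le\|e\|=o(h^\beta)$. Let $\Pi$ be the projection onto frequencies $|\omega|>\sqrt W$. By Plancherel's theorem,
\[
\|K*(\chi a)-\chi a\|\le W^{-\beta}\|\Pi(\chi a)^{(\beta)}\| .
\]
Write
\[
(\chi a)^{(\beta)}=\chi(a-a^0)^{(\beta)}+\chi(a^0)^{(\beta)}+f,\qquad\|f\|_{H^1(\R)}\le C(\log n)^{\beta+1}.
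\]
The first summand has norm at most $Q$. The second converges in $L^2(\R)$ to a fixed function, so its projection tends to zero. Also $\|\Pi f\|\le W^{-1/2}\|f\|_{H^1}\to0$. Hence the squared bias is at most $(1+o(1))Q^2W^{-2\beta}$.

For the variance, integrate \eqref{var} with $g=K(z-\cdot)\chi$ over $z\in\R$. The result is at most
\[
(1+o(1))\,\varepsilon^2\big(\|K'\|V(p)^{1/2}+C\|K\|\log n\big)^2 .
\]
Here $\|K\|^2\le W$, while
\[
\|K'\|^2=(1+o(1))\frac{W^3}\pi\int_0^1x^2(1-x^\beta)^2dx=(1+o(1))\frac{2\beta^2W^3}{3\pi(\beta+3)(2\beta+3)} .
\]
By \eqref{W}, the integrated variance is at most $(1+o(1))\frac{2\beta}3Q^2W^{-2\beta}$. Adding the squared bias gives $(1+o(1))R_n(q)$.

The second term of $\hat a$ estimates $(1-\chi)a$. By \eqref{S} and \eqref{mean}, its bias has norm at most $Ch_1^\beta+C\|e\|=o(h^\beta)$. Its variance is at most $C/(nh_1^3)$ on a set of length $2/\log n$, and zero elsewhere. The integrated variance is thus at most $Ch_1^{2\beta}=o(h^{2\beta})$. Since $R_n\asymp h^{2\beta}$, Minkowski's inequality proves (i). \qed

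\medskip
$\bullet$ \textbf{Proof of the lower bound}

Let $W=W(q^0)$ and $V=V(q^0)$, and fix a small $\eta>0$. Divide $J$ into intervals $\Delta$ of equal length $\ell$, with midpoints $z_\Delta$. Put
\[
\tau=(1-\eta)\ell,\qquad V_\ell=\tau\sum_\Delta\tr G_{q^0}(z_\Delta)^{-1}.
\]
For small $\ell$ we have $(1-2\eta)V\le V_\ell\le V$. Choose real $B_\Delta\in C_c^\infty(\Delta)$ with $\sum_{k\in\mathbb Z}B_\Delta(z+k\tau)^2=1$. Let $\phi_j$ enumerate the functions
\[
\sqrt{2/\tau}\,B_\Delta(z)\cos(\omega z)\,v,\qquad\sqrt{2/\tau}\,B_\Delta(z)\sin(\omega z)\,v .
\]
Here $\omega\in\frac{2\pi}\tau\mathbb N\cap[\eta W,(1-\eta)W]$, and $v$ runs through an orthonormal eigenbasis of $G_{q^0}(z_\Delta)$. Write $\omega_j$ and $\gamma_j$ for the frequency and the eigenvalue attached to $\phi_j$. By periodization the $\phi_j$ are orthonormal, and their number is of order $W$.

\emph{The prior.} Set
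\[
\nu_j^2=\varepsilon^2\omega_j^2/\gamma_j,\qquad\mu_j^2=\nu_j^2\big((W/\omega_j)^\beta-1\big),\qquad\theta_j=\mu_j\zeta_j,\qquad f_\theta=\sum_j\theta_j\phi_j .
\]
The $\zeta_j$ are independent, with a smooth compactly supported density of mean $0$, variance $1$ and Fisher information at most $1+\eta$. A smoothly truncated and rescaled Gaussian has these properties.

On the support of the prior, $|\theta|^2\le C\varepsilon^2W^3\le CW^{-2\beta}$. Leibniz' rule and periodization give
\[
\|f_\theta\|_{H^{\beta-1}}=O(W^{-1}),\qquad\|f_\theta^{(\beta)}\|\le\Big(\sum_j\omega_j^{2\beta}\theta_j^2\Big)^{1/2}+O(W^{-1})=O(1).
\]
By interpolation, $\|f_\theta\|_\infty\to0$. So $q_\theta=q^{a^0+f_\theta}$ exists by Lemma \ref{L3}, and $G_{q_\theta}\to G_{q^0}$ uniformly in $z$ and $\theta$. A Riemann sum and \eqref{W} give
\[
\E\sum_j\omega_j^{2\beta}\theta_j^2\longrightarrow Q^2\,\frac{V_\ell}V\,\frac{(\beta+3)(2\beta+3)}\beta\int_\eta^{1-\eta}x^{\beta+2}(1-x^\beta)\,dx<Q^2 .
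\]
The variance of this sum is $O(W^{-1})$. Hence $(a^0+f_\theta,q_\theta)$ is admissible in (ii) with probability tending to one.

\emph{The Fisher information.} By \eqref{lip}, $q_\theta(t,z)$ is Lipschitz in $\theta$. The information about $\theta_j$ in the sample is $\mathcal I_j=\varepsilon^{-2}\|\partial_{\theta_j}q_\theta\|_{L^2(\Omega)}^2$. Integration by parts gives, uniformly in $z$,
\[
\int_{T_0}^z\phi_j=\omega_j^{-1}\tilde\phi_j(z)+O(W^{-2}),
\]
where $\tilde\phi_j$ is $\phi_j$ with $(\cos,\sin)$ replaced by $(\sin,-\cos)$. Note that $\|\tilde\phi_j\|=1$ and $\|\tilde\phi_j\|_{L^1}\le\sqrt\ell$. Apply \eqref{exp} to difference quotients in $\theta_j$, and use Fatou's lemma. For almost every $\theta$,
\[
\omega_j\|\partial_{\theta_j}q_\theta\|_{L^2(\Omega)}\le\Big(\int_J\tilde\phi_j^{\,T}G_{q_\theta}\tilde\phi_j\,dz\Big)^{1/2}+C\sqrt\ell+o(1),
\]
where $C$ does not depend on $\ell$. The matrix $G_{q^0}$ is uniformly continuous and bounded below. Fixing $\ell$ small, we get $\mathcal I_j\le(1+\eta)\nu_j^{-2}$ for all $j$ and all large $n$.

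\emph{The risk.} Given $\tilde a$, let $\tilde\theta_j$ be $\int_J(\tilde a-a^0)\cdot\phi_j\,dz$, clipped to the interval carrying $\theta_j$. Bessel's inequality gives $\|\tilde a-a^0-f_\theta\|^2\ge|\tilde\theta-\theta|^2$. Since $|\tilde\theta-\theta|^2\le CW^{-2\beta}$, the inadmissible $\theta$ contribute only $o(W^{-2\beta})$ to its mean.

The van Trees inequality \cite{GL} bounds the Bayes risk for $\theta_j$ from below by the reciprocal of the sum of the mean sample information and the prior information. We apply it with the other coordinates fixed. Therefore
\[
\E|\tilde\theta-\theta|^2\ge\frac1{1+\eta}\sum_j\frac1{\nu_j^{-2}+\mu_j^{-2}}
=\frac1{1+\eta}\sum_j\nu_j^2\Big(1-\frac{\omega_j^\beta}{W^\beta}\Big)
=\frac{1+o(1)}{1+\eta}\,\frac{\varepsilon^2V_\ell W^3}\pi\int_\eta^{1-\eta}x^2(1-x^\beta)\,dx .
\]
The integral over $(0,1)$ equals $\beta/(3(\beta+3))$, and $\varepsilon^2VW^3\beta/(3\pi(\beta+3))=R_n(q^0)$ by \eqref{W}. Also $R_n(q_\theta)/R_n(q^0)\to1$ uniformly. Letting $n\to\infty$ and then $\eta\to0$ proves (ii). \qed

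\subsection{Data-driven parameter discovery of the VC-Hirota equation}

The parameter $\delta$ can be learned at the parametric rate even when all the functions are unknown.

\begin{theorem}\label{T3}
For \eqref{five}, consider the pairs in $\cC$ with $a_1=3\delta a_2$, $|\delta|\le M$ and $\|a_2\|\ge M^{-1}$. There is an estimator with $\E|\hat\delta-\delta|^2\le C/n$ uniformly over these pairs.
\end{theorem}

\begin{proof}
We first modify the test functions so that we can integrate by parts in $t$. Let $\varpi=(t-L_0)^3(L_1-t)^3$ and
\begin{equation}\label{psi0}
G_p^\circ=\big(\langle\varpi F_k[p],F_l[p]\rangle\big),\qquad\psi_p^\circ=\varpi\,(G_p^\circ)^{-1}F[p].
\end{equation}
Under \eqref{good}, $F[p]$ is bounded, so short intervals at the ends of $I$ contribute little to $G_p$. Hence $G_p^\circ$ is uniformly positive definite. The functions $\psi_p^\circ$ have the duality property of Step two. They are bounded in $L^\infty(J;H_0^3(I))$ and in $H^1(J;L^2(I))$.

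Compute $p$ and $\hat a$, with $Q=M$, from half of the sample. Form $\Lambda$ with $\psi_p^\circ$ from the other half. For a fixed smooth $g$ vanishing at the ends of $J$, \eqref{mean} and Taylor's formula give the conditional bias
\[
\E\Lambda(g)-\int_Jga=\int_Jg\,\big\langle\hat a\cdot F'[p](q-p),\psi_p^\circ\big\rangle\,dz+O\big(\|\hat a-a\|\,\|q-p\|_{(0)}+\|q-p\|_{(0)}^2\big).
\]
After integration by parts in $t$, the integral on the right is $\int_J\langle q-p,\Phi\rangle dz$. Here $\Phi$ is known from the first half and is bounded in $L^2(\Omega)$. We subtract its unbiased estimate, the average of $|\Omega|\re[(Y_j-p(X_j))\overline{\Phi(X_j)}]$ over the second half.

The resulting estimator of $\int ga$ has conditional variance $O(1/n)$. By Theorem \ref{T2}(i) and \eqref{good}, its mean squared bias is $O(h^{4\beta+1})$. This is $O(1/n)$ because $\beta\ge1$.

By compactness of $H^1(J)\subset L^2(J)$, there is a fixed $N$ such that the vector $A_2$ of the first $N$ orthonormal sine coefficients of $a_2$ has $|A_2|\ge(2M)^{-1}$. The corresponding vector for $a_1$ is $A_1=3\delta A_2$. Estimate both as above. Let $\hat\delta$ be $\hat A_1\cdot\hat A_2/(3|\hat A_2|^2)$ clipped to $[-M,M]$, and $0$ if this is undefined. Then $|\hat\delta-\delta|\le C(|\hat A_1-A_1|+|\hat A_2-A_2|)$. The failure of \eqref{good} is negligible because $\hat\delta$ is bounded.
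\end{proof}

This order is optimal. Start from a soliton of \eqref{vch}, keep the $\alpha_k$ and the initial value, and change $\delta$ by $n^{-1/2}$. By \eqref{lip}, the Kullback--Leibler divergence $\|q^b-q^a\|^2_{L^2(\Omega)}/(2\varepsilon^2)$ stays bounded. Le Cam's two-point bound then gives a risk of at least $c/n$.

\subsection{Function discovery by the PINN with a sub-network}

We now turn to the architecture of \cite{ZPC}. Let $u(t,z)$ be the complex output of the main network and $b(z)$ the output of the sub-network. Put
\[
\mathcal E_q=\|u-q\|_{L^2(\Omega)},\qquad\mathcal E_f=\|u_z-b\cdot F[u]\|_{L^2(\Omega)} .
\]

\begin{theorem}\label{T4}
Let $(a,q)\in\cC$. For all smooth $u,b$ with $|u|+|u_t|\le M'$ and $\|b\|_{H^\beta}\le M'$,
\[
\|b-a\|\le C\big(\mathcal E_q^{\beta/(\beta+1)}+\mathcal E_f\big),
\]
where $C$ does not depend on $u,b$. The exponent cannot be increased.
\end{theorem}

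\begin{proof}
Let $w=u-q$, and let $\psi^\circ=\psi_q^\circ$ be given by \eqref{psi0} with $q$ in place of $p$. Pair the identity
\[
(b-a)\cdot F[q]=w_z-(u_z-b\cdot F[u])-b\cdot(F[u]-F[q])
\]
with $\psi^\circ$. Write $|u|^2u_t-|q|^2q_t=|u|^2w_t+(|u|^2-|q|^2)q_t$, and move all $t$-derivatives off $w$. Since $\psi^\circ\in L^\infty(J;H^3_0)$ and $\psi_z^\circ\in L^\infty(J;L^2)$, we obtain
\[
b-a=\partial_z\langle w,\psi^\circ\rangle+f,\qquad\|f\|\le C(\mathcal E_q+\mathcal E_f).
\]
Applying $S_\rho$ and \eqref{S} gives $\|b-a\|\le C(\rho^\beta+\mathcal E_q/\rho+\mathcal E_f)$. As $\mathcal E_q$ is bounded, we may take $\rho$ to be a small multiple of $\mathcal E_q^{1/(\beta+1)}$.

For sharpness, take $(a,q)=(a^0,q^0)$ as in Theorem \ref{T2}(ii). Let $b=a+\omega^{-\beta}\cos(\omega z)v$ with a unit vector $v$, and $u=q^b$. Then $\mathcal E_f=0$ and $\|b-a\|\asymp\omega^{-\beta}$, while $\mathcal E_q\le C\omega^{-\beta-1}$ by \eqref{exp}. Approximate this pair by smooth functions and let $\omega\to\infty$.
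\end{proof}

For noisy data consider
\[
Loss(u,b)=\frac1n\sum_{j=1}^n|u(X_j)-Y_j|^2+\mathcal E_f^2
\]
over all $\tanh$ networks with $\|u\|_{H^{\beta+1}(J;H^{\beta+4}(I))}+\|b\|_{H^\beta}\le M'$. By \eqref{reg}, we can fix $M'$ larger than the corresponding norm of $(q,a)$.

\begin{corollary}\label{C}
Let $(a,q)\in\cC$. If $Loss(u,b)$ is within $1/n$ of its infimum, then
\[
\|u-q\|=O_P\big(n^{-\frac{\beta+1}{2\beta+3}}\big),\qquad\|b-a\|=O_P\big(n^{-\frac\beta{2\beta+3}}\big).
\]
\end{corollary}

\begin{proof}
Networks are dense in every $C^k$ on compact sets \cite{Ho}, so the infimum is at most $Loss(q,a)$. With $w=u-q$, and with the empirical norm and real inner product, this gives
\begin{equation}\label{basic}
\|w\|_n^2+\mathcal E_f^2\le2\sigma(\xi,w)_n+1/n .
\end{equation}

Put $\gamma=1/(\beta+1)$. The unit ball of $H^{\beta+1}(J)$ has sup-norm entropy at most $C\rho^{-\gamma}$ at scale $\rho$ \cite{BS}. Extend $w$ boundedly to a periodic function of $t$. Its $k$th Fourier coefficient has $H^{\beta+1}(J)$ norm at most $C(1+|k|)^{-\beta-4}$. Cover this coefficient at scale $c\rho(1+|k|)^{-2}$. Then the class of all $w$ has sup-norm entropy at most
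\[
C\rho^{-\gamma}\sum_k(1+|k|)^{-(\beta+2)\gamma}\le C\rho^{-\gamma}.
\]
For a uniformly bounded class with this entropy, \cite[Lemmas 8.4 and 5.16]{vdG} give, uniformly in $w$,
\[
|(\xi,w)_n|\le O_P(n^{-1/2})\|w\|_n^{1-\gamma/2},\qquad\|w\|\le C\|w\|_n+O_P\big(n^{-1/(2+\gamma)}\big).
\]
With \eqref{basic}, this yields $\mathcal E_q+\mathcal E_f=O_P(n^{-1/(2+\gamma)})$. Now apply Theorem \ref{T4}.
\end{proof}

\section{Conclusions and discussions}

One pulse of finite variance, seen through any window, determines all five coefficient functions of a dispersive VC-Hirota equation. No value of a coefficient has to be supplied. Under noise, the asymptotic minimax risk is \eqref{R}. It depends on the pulse only through $V(q)$, which is therefore a natural criterion for choosing the pulse and the window. The case $d=1$ answers the question on nonlinear functions raised in \cite{ZPC}, for every $\Gamma\in H^\beta$. Since \eqref{vch} contains that case and is contained in \eqref{five}, the rate $n^{-\beta/(2\beta+3)}$ is also optimal for \eqref{vch}.

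The statistical results are asymptotic, and we report no numerical comparison at finite $n$. They require $G_q>0$ on $J$. For a non-analytic pulse in a short window, Theorem \ref{T1} guarantees this only on subintervals of an open dense set. Attaining the exact constant uses the values of $\beta$, $Q$ and $\sigma$, and the smoothness $m$ in $t$ has not been optimized. Corollary \ref{C} concerns near-minimizers with an exactly integrated residual and does not address their computation by Adam or L-BFGS. The algorithm of Tab.~\ref{alg} involves no such optimization.

\begin{thebibliography}{99}
\bibitem{AM} Y. Atchad\'e, D. Mukherjee, PDE-constrained inverse problems at the $\sqrt n$ rate via debiased physics-informed neural networks, arXiv:2609.12301.
\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$, Mat. Sb. 73 (1967).
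\bibitem{CW} J. Chen, H. Wu, Efficient local estimation for time-varying coefficients in deterministic dynamic models with applications to HIV-1 dynamics, J. Amer. Statist. Assoc. 103 (2008).
\bibitem{Ef} S. Efromovich, Simultaneous sharp estimation of functions and their derivatives, Ann. Statist. 26 (1998).
\bibitem{GP} L. Galtchouk, S. Pergamenshchikov, Adaptive asymptotically efficient estimation in heteroscedastic nonparametric regression, arXiv:1002.1537.
\bibitem{vdG} S. van de Geer, Empirical Processes in M-Estimation, Cambridge University Press, 2000.
\bibitem{GL} R. D. Gill, B. Y. Levit, Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound, Bernoulli 1 (1995).
\bibitem{GN} G. K. Golubev, M. Nussbaum, A risk bound in Sobolev class regression, Ann. Statist. 18 (1990).
\bibitem{HZZ} Y. He, H. Zhao, Y. Zhong, How much can one learn a partial differential equation from its solution?, arXiv:2204.04602.
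\bibitem{Ho} K. Hornik, Approximation capabilities of multilayer feedforward networks, Neural Networks 4 (1991).
\bibitem{KNV} P. Kumar, G. Nakamura, M. Vashisth, Reconstruction of time-dependent coefficients in a semilinear dynamical Schr\"odinger equation, arXiv:2606.17023.
\bibitem{LC} S. Lin, Y. Chen, Gradient-enhanced physics-informed neural networks based on transfer learning for inverse problems of the variable coefficient differential equations, arXiv:2305.08310.
\bibitem{Ma} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem{MB} D. A. Messenger, D. M. Bortz, Asymptotic consistency of the WSINDy algorithm in the limit of continuum data, arXiv:2211.16000.
\bibitem{MC} Z. Miao, Y. Chen, VC-PINN: variable coefficient physical information neural network for forward and inverse PDE problems with variable coefficient, arXiv:2305.07479.
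\bibitem{P} M. S. Pinsker, Optimal filtering of square-integrable signals in Gaussian noise, Probl. Inf. Transm. 16 (1980).
\bibitem{RPK} M. Raissi, P. Perdikaris, G. E. Karniadakis, Physics-informed neural networks, J. Comput. Phys. 378 (2019).
\bibitem{SS} J.-C. Saut, B. Scheurer, Unique continuation for some evolution equations, J. Differential Equations 66 (1987).
\bibitem{SBBK} P. Scholl, A. Bacho, H. Boche, G. Kutyniok, Symbolic recovery of differential equations: the identifiability problem, arXiv:2210.08342.
\bibitem{ZC} H.-J. Zhou, Y. Chen, Gradient-enhanced PINN with residual unit for studying forward-inverse problems of variable coefficient equations, arXiv:2503.04056.
\bibitem{ZPC} H. Zhou, J. Pu, Y. Chen, Data-driven forward-inverse problems for the variable coefficients Hirota equation using deep learning method, arXiv:2210.09656.
\end{thebibliography}

\end{document}
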